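\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^d}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\LBR}{P^{x,y}_{-T,T}}
\newcommand{\BBR}{W^{x,y}_{-T,T}}

\begin{document}

\title[A maximum principle for Langevin bridges]{Couplings and gradient estimates for Langevin bridges via a discrete maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bridges, reciprocal characteristic, coupling, gradient estimates, maximum principle.}
\subjclass[2020]{60J60, 60H10, 47D08}

\begin{abstract}
Conforti and von Renesse proved that uniform convexity of the reciprocal potential of a Langevin dynamics is equivalent to gradient estimates for its bridges, and to an almost sure coupling bound for bridges with different endpoints. We give a short proof of this equivalence, with the same constants and under the same assumptions. The coupling comes from a maximum principle for finitely many ordinary differential equations, and the converse from the mean of a short bridge. Neither the drift of the bridge nor any functional inequality is needed.
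\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

How much does a pinned diffusion feel a change of its endpoints? For the Langevin dynamics
\begin{equation}\label{eq:LD}
dX_t=-\nabla U(X_t)\,dt+dB_t,\qquad X_{-T}=x\in\RD,
\end{equation}
Conforti and von Renesse \cite{CvR} gave a sharp answer, and this note offers an elementary proof of it. Let $\LBR$ be the law of \eqref{eq:LD} on $[-T,T]$ given $X_T=y$, let $\BBR$ be the corresponding Brownian bridge, and write $\omega$ for the canonical process. The two measures are related through the reciprocal potential
\[
\scrU:=\tfrac12|\nabla U|^2-\tfrac12\Delta U,
\]
whose gradient is known as the \emph{reciprocal characteristic}. Indeed, by the formulas of Girsanov and It\^o, the law of \eqref{eq:LD} has density $\exp\big(U(\omega_{-T})-U(\omega_T)-\int_{-T}^T\scrU(\omega_t)dt\big)$ with respect to Wiener measure. Fixing the endpoints leaves the classical formula \cite[Sec.~V]{LK}
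\begin{equation}\label{eq:density}
\frac{d\LBR}{d\BBR}(\omega)\ \propto\ \exp\Big(-\int_{-T}^T\scrU(\omega_t)\,dt\Big).
\end{equation}
Here is the result that we prove.

\begin{theorem}[{\cite[Thm.~1.1]{CvR}}]\label{thm:main}
For each $\alpha>0$ the following three properties are equivalent.
\begin{enumerate}[(i)]
\item $\nabla^2\scrU(z)[v,v]\geq\alpha^2$ for all $z\in\RD$ and all unit vectors $v$.
\item For all $T>0$, $t\in[-T,T]$, $x,y\in\RD$ and all smooth $f$,
\begin{align}
|\nabla_xE_{\LBR}f(\omega_t)|&\leq\frac{\sinh(\alpha(T-t))}{\sinh(2\alpha T)}\,E_{\LBR}|\nabla f(\omega_t)|,\label{eq:gradx}\\
|\nabla_yE_{\LBR}f(\omega_t)|&\leq\frac{\sinh(\alpha(T+t))}{\sinh(2\alpha T)}\,E_{\LBR}|\nabla f(\omega_t)|.\label{eq:grady}
\end{align}
\item For all $T>0$ and $x_1,y_1,x_2,y_2\in\RD$ there is a coupling $(X^1,X^2)$ of $P^{x_1,y_1}_{-T,T}$ and $P^{x_2,y_2}_{-T,T}$ such that, almost surely, $|X^1_t-X^2_t|\leq\rho(t)$ for all $t\in[-T,T]$, where
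\begin{equation}\label{eq:rho}
\rho(t):=\frac{\sinh(\alpha(T-t))}{\sinh(2\alpha T)}|x_2-x_1|+\frac{\sinh(\alpha(T+t))}{\sinh(2\alpha T)}|y_2-y_1|.
\end{equation}
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{CvR}. It views the bridge as a diffusion, whose drift is not explicit and is singular at time $T$. This drift is represented by a Feynman--Kac functional and compared with that of the Ornstein--Uhlenbeck bridge, by discretizing time and applying the Brascamp--Lieb form \cite{BL} of the Pr\'ekopa--Leindler inequality. A synchronous coupling then moves the initial point, time reversal moves the final point, and the two couplings are glued. For the converse, the Feynman--Kac functional is differentiated twice before a short time limit is taken. More recently, Chaintron, Conforti and Eichinger \cite{CCE} obtained convexity bounds for such functionals from stochastic control and reflection coupling. Their method requires growth conditions, but it also covers non-convex potentials.

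Our proof works with \eqref{eq:density} alone and never looks at the drift. After discretizing time, we let two bridges evolve in an \emph{auxiliary} time with the same noise. The endpoints are then just boundary values, so both can be moved at once, and the bound in (iii) follows from a one-line differential inequality, \eqref{eq:key} below. For the converse we read $\nabla\scrU$ off the mean of a short bridge.

Several of the ideas are borrowed. Coupling two Gibbs measures by driving their Langevin dynamics with a common noise is the method of Funaki and Spohn \cite{FS}. Miller \cite{Mi} used it, together with a maximum principle, to compare scalar interfaces with different boundary values, and Khudiakova, Maas and Pedrotti \cite{KMP} used it for almost sure transport bounds between log-concave measures and their perturbations. Monotone couplings of one-dimensional bridges are built from a dynamics on discretized paths in \cite{CH}. We prove the maximum principle by Stampacchia's truncation. Short time expansions like Lemma~\ref{lem:mean} go back to Krener \cite{Kr}, linear test functions and short bridges already appear in the converse of \cite{CvR}, and the step from (iii) to (ii) is the usual one (see \cite{vRS}). What we add is the observation that these simple tools give the whole theorem, in every dimension and with the sharp profile $\rho$.

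We now fix the assumptions and state the two lemmas on which the argument rests. All proofs are in Section~\ref{sec:proofs}.

\subsection{Main assumptions}\label{sec:assumptions}
As in \cite{CvR}, $U\in C^4(\RD)$, $|U(z)|\to\infty$ as $|z|\to\infty$, and $\inf\scrU>-\infty$. We use only that $\scrU$ is $C^2$ and bounded below, and that \eqref{eq:density} holds. In particular, $\scrU$ and its derivatives may grow arbitrarily fast.

Besides \eqref{eq:density} we quote one textbook fact about Langevin dynamics \cite[Sec.~2.2]{Ro}. If $H\in C^2(\R^N)$ is uniformly convex and $h>0$, then
\begin{equation}\label{eq:aux}
dZ(u)=-\nabla H(Z(u))\,du+\sqrt{2h}\,dB(u)
\end{equation}
has a unique strong solution for all $u\geq0$, and the probability measure with density proportional to $e^{-H/h}$ is invariant for it.

In (ii) we take $f\in C^1(\RD)$ with bounded gradient. On the left-hand sides we read $|\nabla F(x)|$ as $\limsup_{x'\to x}|F(x')-F(x)|/|x'-x|$, which is the norm of the gradient wherever $F$ is differentiable. These conventions lose nothing. Remark~\ref{rem:reg} checks that the gradients do exist, as is taken for granted in \cite{CvR}, and that (ii) extends to every $C^1$ function for which it makes sense.

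\subsection{A maximum principle for discretized bridges}\label{sec:discrete}
Fix $T>0$ and $n\geq2$, and set
\[
h:=\frac{2T}{n},\qquad t_k:=-T+kh,\qquad \lambda:=2\cosh(\alpha h),\qquad \varepsilon:=\frac{\lambda-2}{\alpha^2}.
\]
Note that $\varepsilon/h^2\to1$ as $n\to\infty$. By the addition formula for $\sinh$, the numbers $\rho_k:=\rho(t_k)$ satisfy
\begin{equation}\label{eq:rec}
\rho_{k-1}+\rho_{k+1}=\lambda\rho_k\quad(0<k<n),\qquad\rho_0=|x_2-x_1|,\qquad\rho_n=|y_2-y_1|.
\end{equation}
The \emph{discretized bridge} $\mu^{x,y}_n$ is the law of $(z_0,\dots,z_n)\in(\RD)^{n+1}$, where $z_0=x$, $z_n=y$, and $(z_1,\dots,z_{n-1})$ has density proportional to $\exp(-H^{x,y}/h)$, with
\[
H^{x,y}(z_1,\dots,z_{n-1}):=\frac12\sum_{k=0}^{n-1}|z_{k+1}-z_k|^2+\varepsilon\sum_{k=1}^{n-1}\scrU(z_k).
\]

\begin{lemma}\label{lem:max}
Assume (i). For every $\delta>0$ there is a coupling $(Z^1,Z^2)$ of $\mu_n^{x_1,y_1}$ and $\mu_n^{x_2,y_2}$ such that, with probability at least $1-\delta$,
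\[
|Z^1_k-Z^2_k|\leq\rho_k+\delta\qquad\text{for all }0\leq k\leq n.
\]
\end{lemma}

\subsection{The mean of a short bridge}
The second lemma recovers the reciprocal characteristic from the bridges. It requires no convexity.

\begin{lemma}\label{lem:mean}
For every $x\in\RD$, as $T\downarrow0$,
\[
m_T(x):=E_{P^{x,x}_{-T,T}}(\omega_0)=x-\frac{T^2}{2}\nabla\scrU(x)+o(T^2).
\]
\end{lemma}

\subsection*{Some heuristics}
The following picture explains Lemma~\ref{lem:max} and plays no part in the proofs. A bridge can be seen as the equilibrium of a random string
\[
\partial_uX=\partial_t^2X-\nabla\scrU(X)+\sqrt2\,\dot W
\]
with its ends held at $x$ and $y$; see \cite{RV,HSV}. If two strings feel the same noise and (i) holds, then their distance is a subsolution of $\partial_ur=\partial_t^2r-\alpha^2r$. In the long run it must therefore lie below the stationary solution with the same boundary values, which is $\rho$. Equation \eqref{eq:aux} with $H=H^{x,y}$ is this string with finitely many beads.

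\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:max}}
\begin{proof}
By (i), $H^{x,y}$ is uniformly convex. For $i=1,2$ let $Z^i(u)$ solve \eqref{eq:aux} with $H=H^{x_i,y_i}$, the coordinates $Z^i_0=x_i$ and $Z^i_n=y_i$ being kept fixed. Use the same Brownian motion for both, and initial values independent of it with laws $\mu_n^{x_i,y_i}$. By invariance, $(Z^1(u),Z^2(u))$ is a coupling of these two laws for every $u\geq0$.

The noise cancels in $D_k:=Z^1_k-Z^2_k$. Hence $D_k$ is $C^1$ in $u$, and for $0<k<n$
\[
\dot D_k=D_{k-1}+D_{k+1}-2D_k-\varepsilon\big(\nabla\scrU(Z^1_k)-\nabla\scrU(Z^2_k)\big).
\]
Consider the excess $q_k:=(|D_k|-\rho_k)^+$, and note that $q_0=q_n=0$. Whenever $q_k>0$ we have $D_k\neq0$ and
\begin{equation}\label{eq:key}
\dot q_k=\frac{D_k}{|D_k|}\cdot\dot D_k\ \leq\ |D_{k-1}|+|D_{k+1}|-\lambda|D_k|\ \leq\ q_{k-1}+q_{k+1}-\lambda q_k.
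\end{equation}
The first inequality holds because $D_k\cdot(\nabla\scrU(Z^1_k)-\nabla\scrU(Z^2_k))\geq\alpha^2|D_k|^2$ by (i), and $2+\varepsilon\alpha^2=\lambda$. The second follows from \eqref{eq:rec}, since $|D_j|\leq\rho_j+q_j$ for all $j$, with equality for $j=k$.

Each $q_k^2$ is $C^1$ in $u$, with zero derivative where $q_k=0$. Using $2q_kq_{k+1}\leq q_k^2+q_{k+1}^2$, we get
\[
\frac12\frac{d}{du}\sum_{k=1}^{n-1}q_k^2\leq\sum_{k=1}^{n-1}q_k(q_{k-1}+q_{k+1}-\lambda q_k)\leq-(\lambda-2)\sum_{k=1}^{n-1}q_k^2.
\]
Since $\lambda>2$, it follows that $\max_kq_k(u)\to0$ almost surely, hence in probability, as $u\to\infty$. So $(Z^1(u),Z^2(u))$ is the required coupling once $u$ is large enough.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mean}}
\begin{proof}
Let $b$ have law $W^{0,0}_{-1,1}$, so that $(x+\sqrt T\,b_{t/T})_{|t|\leq T}$ has law $W^{x,x}_{-T,T}$. From \eqref{eq:density} and $E(b_0)=0$ we obtain
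\begin{equation}\label{eq:ratio}
\frac{m_T(x)-x}{T^2}=\frac{E\big(b_0\,T^{-3/2}(e^{-A_T}-1)\big)}{E(e^{-A_T})},\qquad A_T:=T\int_{-1}^1\big(\scrU(x+\sqrt T\,b_s)-\scrU(x)\big)\,ds.
\end{equation}
For each path $b$, as $T\downarrow0$,
\[
T^{-3/2}(e^{-A_T}-1)\longrightarrow-\int_{-1}^1\nabla\scrU(x)\cdot b_s\,ds .
\]
To dominate this quantity, let $T\leq1$ and write $C$ for constants that depend only on $x$ and $\scrU$. Since $\scrU$ is bounded below, $A_T\geq-C$, and so $|e^{-A_T}-1|\leq C\min(|A_T|,1)$. If $\sqrt T\|b\|_\infty\leq1$, then $|A_T|\leq CT^{3/2}\|b\|_\infty$. Otherwise $1\leq T^{3/2}\|b\|_\infty^3$. In both cases
\[
T^{-3/2}|e^{-A_T}-1|\leq C\big(\|b\|_\infty+\|b\|_\infty^3\big).
\]
All moments of $\|b\|_\infty$ are finite, so dominated convergence applies in \eqref{eq:ratio}. The denominator tends to $1$. As the covariance of $b_0$ and $b_s$ is $\frac{1-|s|}{2}\,\mathrm{Id}$, the numerator tends to
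\[
-\nabla\scrU(x)\int_{-1}^1\frac{1-|s|}{2}\,ds=-\frac12\nabla\scrU(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
$(ii)\Rightarrow(i)$. Let $|v|=1$, and apply (ii) with $t=0$ and $f(z)=v\cdot z$. It shows that $v\cdot E_{\LBR}(\omega_0)$ is Lipschitz in each of $x$ and $y$, with constant $\sinh(\alpha T)/\sinh(2\alpha T)=1/(2\cosh(\alpha T))$. Moving both endpoints from $x$ to $x+rv$, with $r>0$, we find
\[
v\cdot\big(m_T(x+rv)-m_T(x)\big)\leq\frac{r}{\cosh(\alpha T)}=r-\frac{T^2}{2}\alpha^2r+o(T^2).
\]
By Lemma~\ref{lem:mean} the left-hand side equals $r-\frac{T^2}{2}\,v\cdot(\nabla\scrU(x+rv)-\nabla\scrU(x))+o(T^2)$. Therefore $v\cdot(\nabla\scrU(x+rv)-\nabla\scrU(x))\geq\alpha^2r$. Dividing by $r$ and letting $r\downarrow0$ gives (i).

\medskip
$(i)\Rightarrow(iii)$. We let $n\to\infty$ in Lemma~\ref{lem:max}. With the notation of Section~\ref{sec:discrete}, define a probability measure $P^{x,y}_n$ on paths by
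\[
\frac{dP^{x,y}_n}{d\BBR}(\omega)\ \propto\ \exp\Big(-\frac{\varepsilon}{h}\sum_{k=1}^{n-1}\scrU(\omega_{t_k})\Big).
\]
Since $\varepsilon/h^2\to1$, these weights converge to the one in \eqref{eq:density} for every continuous path. They are uniformly bounded because $\scrU$ is bounded below. Hence $P^{x,y}_n\to\LBR$ in total variation.

Write $I(z)$ for the piecewise affine path with value $z_k$ at time $t_k$. Under $\BBR$ we have $\omega=I(\omega_{t_0},\dots,\omega_{t_n})+\beta$, where $\beta$ is independent of the grid values and consists of $n$ independent Brownian bridges from $0$ to $0$. Passing to $P_n^{x,y}$ changes only the law of the grid values, which becomes $\mu_n^{x,y}$. Now take $(Z^1,Z^2)$ from Lemma~\ref{lem:max} with $\delta=1/n$, and a single independent copy of $\beta$. Then
\[
X^{i,n}:=I(Z^i)+\beta,\qquad i=1,2,
\]
has law $P^{x_i,y_i}_n$, and $X^{1,n}-X^{2,n}=I(Z^1-Z^2)$. Put
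\[
\Phi(\omega^1,\omega^2):=\sup_{|t|\leq T}\big(|\omega^1_t-\omega^2_t|-\rho(t)\big)^+ .
\]
By convexity of the norm, with probability at least $1-1/n$,
\[
\Phi(X^{1,n},X^{2,n})\leq\frac1n+\|I(\rho_0,\dots,\rho_n)-\rho\|_\infty .
\]
Thus $\Phi(X^{1,n},X^{2,n})\to0$ in probability. The laws of the pairs $(X^{1,n},X^{2,n})$ on $C([-T,T];\RD)^2$ are tight, because both marginals converge. Any weak limit point is a coupling of $P^{x_1,y_1}_{-T,T}$ and $P^{x_2,y_2}_{-T,T}$. Since $\Phi$ is continuous, $\Phi=0$ almost surely under this coupling, which is (iii).

\medskip
$(iii)\Rightarrow(ii)$. Couple $\LBR$ and $P^{x',y}_{-T,T}$ as in (iii). At time $t$ the two paths are at distance at most $r:=\frac{\sinh(\alpha(T-t))}{\sinh(2\alpha T)}|x'-x|$, so
\[
\big|E_{P^{x',y}_{-T,T}}f(\omega_t)-E_{\LBR}f(\omega_t)\big|\leq r\,E_{\LBR}\Big(\sup_{|z-\omega_t|\leq r}|\nabla f(z)|\Big).
\]
Divide by $|x'-x|$ and let $x'\to x$. Bounded convergence gives \eqref{eq:gradx}. Moving $y$ instead of $x$ gives \eqref{eq:grady}.
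\end{proof}

\begin{remark}[The conventions in (ii)]\label{rem:reg}
We justify the last paragraph of Section~\ref{sec:assumptions}. This is routine parabolic regularity, which involves no convexity and was not used above. Let $f\in C^1(\RD)$ be such that $f(\omega_t)$ is $\LBR$-integrable for all $T,t,x,y$, as it must be for (ii) to make sense. Take a radially non-increasing $\chi\in C^\infty_c(\RD)$ equal to $1$ near $0$, and set $\chi_R:=\chi(\cdot/R)$. We claim that $E_{\LBR}f(\omega_t)$ is $C^1$ in $x$, and that
\[
\nabla_xE_{\LBR}f(\omega_t)=\lim_{R\to\infty}\nabla_xE_{\LBR}(f\chi_R)(\omega_t).
\]
This is clear for $t=\pm T$. For $|t|<T$, let $p$ be the transition density of \eqref{eq:LD} and put
\[
w_g(s,x):=\int_{\RD} p_s(x,z)\,g(z)\,p_{T-t}(z,y)\,dz,\qquad\text{so that}\qquad E_{\LBR}g(\omega_t)=\frac{w_g(T+t,x)}{w_1(T+t,x)}.
\]
For $g\in\{1,f^+,f^-\}$ the function $w_g$ is finite on $(0,\infty)\times\RD$, by the integrability assumption and time homogeneity. It is the increasing limit of the functions $w_{g\chi_R}$, which are classical solutions of $\partial_sw=\frac12\Delta w-\nabla U\cdot\nabla w$. An increasing sequence of solutions with a finite limit converges locally uniformly together with its spatial gradients, by the parabolic Harnack inequality and interior estimates \cite{Li}. This proves the claim. Since
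\[
|\nabla(f\chi_R)|\leq|\nabla f|+R^{-1}\|\nabla\chi\|_\infty|f|,
\]
the estimate \eqref{eq:gradx} passes from $f\chi_R$ to $f$, with the classical gradient on the left. The same holds for \eqref{eq:grady}, because \eqref{eq:density} is symmetric under $t\mapsto-t$, $x\leftrightarrow y$. Applied to linear $f$, this also shows that assuming (ii) only for $f\in C_c^\infty(\RD)$ is enough to obtain (i).
\end{remark}

\end{document}
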